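\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmrk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmrk}\em}{\end{rmrk}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\proofof}[1]{\noindent\textsc{Proof of #1.} }

\begin{document}

\title{\textbf{An elementary proof of the quenched CLT \\
in a one-dimensional L\'evy environment}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
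  We consider a particle that travels at unit speed between marked
  points of the real line, visiting them in the order prescribed by a
  symmetric random walk of finite variance. Bianchi, Cristadoro, Lenci
  and Ligab\`o proved a quenched CLT for its position when the gaps
  between the points are i.i.d.\ with finite mean. We give a short proof
  of their theorem which uses no ergodic theory. Its core is an estimate
  of the collision times by two orthogonal sums and a small remainder.
  The argument works in every fixed environment that has a mean spacing,
  and it does not need the monotonicity assumption on the jump
  distribution.

  \bigskip\noindent
  Mathematics Subject Classification (2020): 60G50, 60F05 (82C41, 60K37).
\end{abstract}

\section{Introduction}

Transport in a disordered medium is often dominated by rare, long
stretches of free motion. A well-known example is the propagation of
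light in a L\'evy glass \cite{BBW}. One of the simplest models of this
situation is the \emph{L\'evy-Lorentz gas} of Barkai, Fleurov and Klafter
\cite{BFK}: scatterers are placed on the line with i.i.d.\ long-tailed
gaps, and a particle of unit speed is transmitted or reflected at each of
them according to a fair coin.

The first rigorous results are due to Bianchi, Cristadoro, Lenci and
Ligab\`o \cite{BCLL}, who let a more general symmetric random walk select
the next scatterer, or \emph{target}. Their main theorem says that, if
the gaps have finite mean, the position of the particle satisfies the
central limit theorem (CLT) in almost every environment. Later work has
dealt with functional limits for the sequence of visited targets
\cite{MS, SBBLM}, with gaps of infinite mean \cite{BLP}, and with
correlated gaps having exponential moments \cite{C}. Zamparo \cite{Z}
has obtained large deviations and moments for the original gas, using the
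theorem of \cite{BCLL} as an input. A survey is given in \cite{L}.

The difficult point in the CLT is the passage from the number of
collisions to physical time. The walk crosses the same gaps again and
again, so the durations of its flights are strongly dependent. In
\cite{BCLL} a law of large numbers for the collision times is derived from
Birkhoff's theorem, after proving that the environment seen from the
particle is ergodic. The time change is then controlled by means of an
averaging lemma for unimodal densities. One can abridge this proof by
quoting Kakutani's theorem on skew products \cite{K} for the first step
and Anscombe's theorem \cite{A} for the second, but the ergodicity is
then merely proved elsewhere. We know of no proof for integrable gaps
that dispenses with it.

Here we replace the ergodic step with a second-moment computation in a
fixed environment (Lemma \ref{lem-time}). The only limit theorems we use
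are the law of large numbers and the CLT for i.i.d.\ variables, and the
only other tool of any depth is Doob's $L^2$ inequality. The result is
also somewhat stronger than the original one. It holds whenever the
$k^{\mathrm{th}}$ target lies at $\mu k + o(|k|)$, and the jump
distribution need not be unimodal.

The ideas behind the computation come from other contexts. We view the
error in the collision time as a discrete quadratic covariation, and write
it as a backward sum minus a forward sum. This is how F\"ollmer, Protter
and Shiryaev \cite{FPS} treat the covariation of a Brownian motion with a
rough function of it; see also the forward-backward decomposition of
Lyons and Zheng \cite{LZ}. In place of time reversal we use the
exchangeability identity familiar from the reversed-martingale proof of
the strong law \cite{D}. The closest result of the same type is the weak
law of Dolgopyat, Lenci and N\'andori \cite[Thm.~1.1]{DLN} for sums
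$\sum_k F(S_k)$ along a random walk, where $F$ is a fixed function with a
spatial average. That theorem concerns bounded $F$ and rests on the local
limit theorem. Finally, our time change is R\'enyi's argument \cite{R} for
Anscombe's theorem, which we write out in full.

Section \ref{sec-model} defines the model and states the results. Section
\ref{sec-proofs} contains the proofs, which treat in turn the walk on the
targets, the collision times, and the continuous-time process.

\section{Model and main results}
\label{sec-model}

\subsection{Definition of the model}

An \emph{environment} is a strictly increasing real sequence
$\omega = (\omega_k,\, k \in \Z)$ with $\omega_0 = 0$. We say that it has
\emph{mean spacing} $\mu \in (0,\infty)$ if
\begin{equation} \label{spacing}
  \lim_{|k| \to \infty} \frac{\omega_k}{k} = \mu \,.
\end{equation}
In the random model of \cite{BCLL} the gaps
$\zeta_k := \omega_k - \omega_{k-1}$, $k \in \Z$, are i.i.d.\ positive
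variables with finite mean $\mu$. We call $P$ the resulting law of
$\omega$.

The dynamics is driven by i.i.d.\ symmetric $\Z$-valued variables
$\xi_1, \xi_2, \ldots$, with law $Q$ and expectation $E$. We write
$\| \cdot \|_q$ for the norm of $L^q(Q)$, and set
\begin{equation}
  v := E(\xi_1^2) \,, \qquad M := E|\xi_1| \,.
\end{equation}
We assume that $0 < v < \infty$, whence $0 < M < \infty$. The value
$\xi_k = 0$ is allowed. The additional hypothesis of \cite{BCLL}, that
$Q(\xi_1 = j)$ be non-increasing in $j \ge 0$, is not made.

For $n \ge 0$, the \emph{underlying walk}, the \emph{walk on the point
process} and the \emph{collision times} are, respectively,
\begin{equation}
  S_n := \sum_{k=1}^n \xi_k \,, \qquad
  Y_n := \omega_{S_n} \,, \qquad
  \tau(n) := \sum_{k=1}^n |Y_k - Y_{k-1}| \,.
\end{equation}
With the convention $\sgn(0) = 0$, the position of the particle is
\begin{equation} \label{process}
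  X(t) := Y_n + \sgn(\xi_{n+1}) \, (t - \tau(n)) \,, \qquad
  \tau(n) \le t < \tau(n+1) \,.
\end{equation}
Thus $X(t)$ lies between $Y_n$ and $Y_{n+1}$ on this time interval. We
shall see that, under (\ref{spacing}), $\tau(n) \to \infty$ almost surely,
so $X$ is defined at all times. A statement is \emph{quenched} if it
refers to $Q$ with $\omega$ fixed, and \emph{annealed} if it refers to
$P \otimes Q$.

\subsection{Main results}

\begin{theorem} \label{thm-main}
  Let $\omega$ be any environment with mean spacing $\mu$. Then, under
  $Q$,
  \begin{equation} \label{clt}
    \frac{X(t)}{\sqrt{t}} \dto \cN \! \left( 0, \frac{\mu v}{M} \right)
    \qquad \mbox{as } t \to \infty \,.
  \end{equation}
\end{theorem}

The discrete-time walk is much easier. The next statement is not needed
for Theorem \ref{thm-main}; we include it so as to recover all the limit
theorems of \cite{BCLL} for $X$ and $Y$. Set
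$\bar{q} := \sup \{ q \ge 0 : E|\xi_1|^q < \infty \}$.

\begin{proposition} \label{prop-Y}
  Let $\omega$ be any environment with mean spacing $\mu$. Then, under
  $Q$,
  \begin{equation} \label{cltY}
    \frac{Y_n}{\sqrt{n}} \dto \cN(0, \mu^2 v)
    \qquad \mbox{as } n \to \infty \,.
  \end{equation}
  For $0 \le q < \bar{q}$, the $q^{th}$ absolute moment of
  $Y_n / \sqrt{n}$ converges to that of the limit. If $q$ is an integer,
  so does the $q^{th}$ moment.
\end{proposition}

The quenched CLT of \cite{BCLL} and its companions follow at once.

\begin{corollary} \label{cor}
  If the gaps are i.i.d.\ with finite mean $\mu$, the conclusions of
  Theorem \ref{thm-main} and Proposition \ref{prop-Y} hold for $P$-a.e.\
  $\omega$. The limits (\ref{clt}) and (\ref{cltY}) also hold under
  $P \otimes Q$.
\end{corollary}

Indeed, the strong law for $(\zeta_k,\, k \ge 1)$ and for
$(\zeta_k,\, k \le 0)$ gives (\ref{spacing}) for $P$-a.e.\ $\omega$. For
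the annealed limits, take a bounded continuous $f$ and apply dominated
convergence to $\omega \mapsto E f(X(t)/\sqrt{t})$ and to
$\omega \mapsto E f(Y_n/\sqrt{n})$.

\section{Proofs}
\label{sec-proofs}

From now on $\omega$ is fixed and satisfies (\ref{spacing}). We use Doob's
$L^2$ maximal inequality \cite{D} for the martingale $S$, in the form
\begin{equation} \label{doob}
  \Big\| \max_{a \le k \le b} |S_k - S_a| \, \Big\|_2
  \le 2 \, \| S_b - S_a \|_2 = 2 \sqrt{v (b-a)} \,,
  \qquad 0 \le a \le b \,.
\end{equation}

\subsection{The random walk on the point process}

We compare $Y$ with the walk on equally spaced targets. Define
\begin{equation}
  R_k := Y_k - \mu S_k \,, \qquad
  \rho_n := \Big\| \max_{0 \le k \le n} |R_k| \, \Big\|_2 \,.
\end{equation}
By (\ref{spacing}), for each $\eps > 0$ there is a constant $K_\eps$ such
that $|\omega_j - \mu j| \le K_\eps + \eps |j|$ for all $j \in \Z$. Then
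(\ref{doob}) gives $\rho_n \le K_\eps + 2 \eps \sqrt{v n}$. Hence $\rho_n$
is finite and
\begin{equation} \label{rho}
  \rho_n = o(\sqrt{n}) \,.
\end{equation}

\proofof{Proposition \ref{prop-Y}} The limit (\ref{cltY}) follows from
(\ref{rho}) and the CLT for $S_n$. Given $q < \bar{q}$, choose $s > q$ with
$s \ge 2$ and $E|\xi_1|^s < \infty$. For such $s$, the
Marcinkiewicz-Zygmund inequality \cite[Ch.~3]{G} gives
$\|S_n\|_s = O(\sqrt{n})$. Since $|Y_n| \le K_1 + (\mu+1) |S_n|$, the
sequence $Y_n / \sqrt{n}$ is bounded in $L^s$. So $|Y_n / \sqrt{n}|^q$ is
uniformly integrable, and the moments converge. \qed

\subsection{The collision times}

\begin{lemma} \label{lem-time}
  For all $n \ge 1$,
  \begin{equation} \label{key}
    E \, \Big| \, \tau(n) - \mu \sum_{k=1}^n |\xi_k| \, \Big|
    \le 5 \sqrt{n} \, \rho_n \,.
  \end{equation}
  Consequently, $\tau(n) / n \to M \mu$ in $Q$-probability.
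\end{lemma}

\proof Let $\sigma_k := \sgn(\xi_k)$ and
$\bar\sigma_k := (\sigma_1 + \cdots + \sigma_k)/k$. The $\sigma_k$ are
i.i.d., centered and bounded by 1. Because $\omega$ is increasing,
\begin{equation}
  |Y_k - Y_{k-1}| = \sigma_k (Y_k - Y_{k-1})
  = \mu |\xi_k| + \sigma_k (R_k - R_{k-1}) \,.
\end{equation}
We split the last term as $A_k + B_k + C_k$, where
\begin{equation} \label{split}
  A_k := - \sigma_k R_{k-1} \,, \qquad
  B_k := (\sigma_k - \bar\sigma_k) R_k \,, \qquad
  C_k := \bar\sigma_k R_k \,,
\end{equation}
and estimate the three sums over $1 \le k \le n$.

\emph{The $A_k$ are orthogonal.} For $j < k$, the centered variable
$\sigma_k$ is independent of $A_j R_{k-1}$, so $E(A_j A_k) = 0$. Since
$\|A_k\|_2 \le \rho_n$, we get $\| \sum_k A_k \|_2 \le \sqrt{n} \, \rho_n$.

\emph{The $B_k$ are orthogonal.} For $j < k$, the integrable variable
$H := R_j B_k$ is a function of $S_j$, $S_k$, $\sigma_k$ and
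$\bar\sigma_k$. None of these changes when $\xi_1, \ldots, \xi_j$ are
permuted, and neither does $Q$. Therefore $E(\sigma_i H)$ takes the same
value for all $i \le j$, and
\begin{equation}
  E(B_j B_k) = E(\sigma_j H) - \frac1j \sum_{i=1}^j E(\sigma_i H) = 0 \,.
\end{equation}
Since $\|B_k\|_2 \le 2 \rho_n$, we get
$\| \sum_k B_k \|_2 \le 2 \sqrt{n} \, \rho_n$.

\emph{The $C_k$ are small.} By the Cauchy-Schwarz inequality,
$E|C_k| \le \|\bar\sigma_k\|_2 \, \rho_n \le \rho_n / \sqrt{k}$. Hence
$E| \sum_k C_k | \le 2 \sqrt{n} \, \rho_n$.

The three bounds add up to (\ref{key}). Its right side is $o(n)$ by
(\ref{rho}), so the last assertion follows from the law of large numbers
for $(|\xi_k|)$. \qed

As $\tau(n)$ is non-decreasing, the lemma implies that
$\tau(n) \to \infty$ almost surely, as announced after (\ref{process}).

\subsection{CLT of the L\'evy walk}

\proofof{Theorem \ref{thm-main}} Fix $\delta \in (0,1)$ and define the
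non-random integers $a \le m \le b$ by
\begin{equation}
  a := \left\lfloor \frac{(1-\delta) t}{M \mu} \right\rfloor , \qquad
  m := \left\lfloor \frac{t}{M \mu} \right\rfloor , \qquad
  b := \left\lfloor \frac{(1+\delta) t}{M \mu} \right\rfloor .
\end{equation}
By Lemma \ref{lem-time}, $\tau(a)/t \to 1 - \delta$ and
$\tau(b)/t \to 1 + \delta$ in probability, as $t \to \infty$. So the event
$G_t := \{ \tau(a) \le t < \tau(b) \}$ has probability tending to 1. On
$G_t$, the point $X(t)$ lies between $Y_n$ and $Y_{n+1}$ for some
$a \le n < b$, whence
\begin{equation}
\begin{split}
  |X(t) - \mu S_m| &\le \max_{a \le k \le b} |Y_k - \mu S_m| \\
  &\le \max_{0 \le k \le b} |R_k|
  + 2 \mu \max_{a \le k \le b} |S_k - S_a| \,.
\end{split}
\end{equation}
Markov's inequality and (\ref{doob}) now give, for every $\eta > 0$,
\begin{equation}
  Q \big( |X(t) - \mu S_m| > \eta \sqrt{t} \, \big)
  \le Q(G_t^c) + \frac{\rho_b + 4 \mu \sqrt{v (b-a)}}{\eta \sqrt{t}} \,.
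\end{equation}
By (\ref{rho}), the right side converges to
$4 \eta^{-1} \sqrt{2 \delta \mu v / M}$ as $t \to \infty$. The left side
does not depend on $\delta$, so it tends to 0. In other words,
$(X(t) - \mu S_m)/\sqrt{t} \to 0$ in probability. Finally,
$m/t \to 1/(M\mu)$, so the classical CLT yields
$\mu S_m / \sqrt{t} \dto \cN(0, \mu v / M)$. This proves (\ref{clt}). \qed

\begin{remark}
  The symmetry of $\xi_1$ can be weakened to $E(\xi_1) = 0$. Let
  $c := E(\sigma_1)$, and use $\sigma_k - c$ and $\bar\sigma_k - c$ in
  place of $\sigma_k$ and $\bar\sigma_k$ in (\ref{split}). This leaves
  $B_k$ unchanged. The estimates for $A_k$ and $C_k$ remain valid, because
  $\sigma_k - c$ is centered, independent of $\xi_1, \ldots, \xi_{k-1}$,
  and of variance at most 1. The terms left over telescope to $c R_n$.
  Thus (\ref{key}) holds with 6 instead of 5, and the rest of the proof is
  the same.
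\end{remark}

\begin{remark}
  For i.i.d.\ gaps it is shown in \cite{BCLL} that $\tau(n)/n$ converges
  almost surely. We do not reprove this, since convergence in
  $Q$-probability for each fixed $\omega$ is all that the quenched CLT
  requires.
\end{remark}

\begin{thebibliography}{SBBLM}

\bibitem[A]{A} \textsc{F.~J.~Anscombe},
\emph{Large-sample theory of sequential estimation},
Proc. Cambridge Philos. Soc. \textbf{48} (1952), 600--607.

\bibitem[BFK]{BFK} \textsc{E.~Barkai, V.~Fleurov and J.~Klafter},
\emph{One-dimensional stochastic L\'evy-Lorentz gas},
Phys. Rev. E \textbf{61} (2000), 1164--1169.

\bibitem[BBW]{BBW} \textsc{P.~Barthelemy, J.~Bertolotti and D.~S.~Wiersma},
\emph{A L\'evy flight for light}, Nature \textbf{453} (2008), 495--498.

\bibitem[BCLL]{BCLL} \textsc{A.~Bianchi, G.~Cristadoro, M.~Lenci and
M.~Ligab\`o}, \emph{Random walks in a one-dimensional L\'evy random
environment}, J. Stat. Phys. \textbf{163} (2016), 22--40; arXiv:1411.0586.

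\bibitem[BLP]{BLP} \textsc{A.~Bianchi, M.~Lenci and F.~P\`ene},
\emph{Continuous-time random walk between L\'evy-spaced targets in the
real line}, Stochastic Process. Appl. \textbf{130} (2020), 708--732.

\bibitem[C]{C} \textsc{J.~Chen}, \emph{Scaling limit of the
step-reinforced and stochastic L\'evy-Lorentz model on weakly entangled
integer lattice}, preprint (2026), arXiv:2602.04282.

\bibitem[DLN]{DLN} \textsc{D.~Dolgopyat, M.~Lenci and P.~N\'andori},
\emph{Global observables for random walks: law of large numbers},
Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{57} (2021), 94--115.

\bibitem[D]{D} \textsc{R.~Durrett}, \emph{Probability: theory and
examples}, 5th ed., Cambridge University Press, 2019.

\bibitem[FPS]{FPS} \textsc{H.~F\"ollmer, P.~Protter and A.~N.~Shiryaev},
\emph{Quadratic covariation and an extension of It\^o's formula},
Bernoulli \textbf{1} (1995), 149--169.

\bibitem[G]{G} \textsc{A.~Gut}, \emph{Probability: a graduate course},
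2nd ed., Springer, 2013.

\bibitem[K]{K} \textsc{S.~Kakutani}, \emph{Random ergodic theorems and
Markoff processes with a stable distribution}, Proc. Second Berkeley
Symp. Math. Statist. Probab. (1951), 247--261.

\bibitem[L]{L} \textsc{M.~Lenci}, \emph{Discrete- and continuous-time
random walks in 1D L\'evy random medium}, arXiv:2112.08822.

\bibitem[LZ]{LZ} \textsc{T.~J.~Lyons and W.~Zheng}, \emph{A crossing
estimate for the canonical process on a Dirichlet space and a tightness
result}, Ast\'erisque \textbf{157--158} (1988), 249--271.

\bibitem[MS]{MS} \textsc{M.~Magdziarz and W.~Szczotka},
\emph{Diffusion limit of L\'evy-Lorentz gas is Brownian motion},
Commun. Nonlinear Sci. Numer. Simul. \textbf{60} (2018), 100--106.

\bibitem[R]{R} \textsc{A.~R\'enyi}, \emph{On the asymptotic distribution
of the sum of a random number of independent random variables},
Acta Math. Acad. Sci. Hungar. \textbf{8} (1957), 193--199.

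\bibitem[SBBLM]{SBBLM} \textsc{S.~Stivanello, G.~Bet, A.~Bianchi, M.~Lenci
and E.~Magnanini}, \emph{Limit theorems for L\'evy flights on a 1D L\'evy
random medium}, Electron. J. Probab. \textbf{26} (2021); arXiv:2007.03384.

\bibitem[Z]{Z} \textsc{M.~Zamparo}, \emph{Large fluctuations and transport
properties of the L\'evy-Lorentz gas}, Ann. Inst. H. Poincar\'e Probab.
Statist. \textbf{59} (2023); arXiv:2010.09083.

\end{thebibliography}

\end{document}
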